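\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\co}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\fp}{f.p.}

\begin{document}

\title{\bf The Conformal Fractional Laplacian\\ via the Divergence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the extension theorem of Chang and Gonz\'alez, for all non-integer orders at once. The scattering operator of hyperbolic space is identified with the fractional Laplacian by applying the divergence theorem to a half ball, without solving the extension problem.
\end{abstract}

\section{Introduction}

Fractional order operators arise as boundary operators in two settings. In analysis, Caffarelli and Silvestre \cite{CS} realized $(-\Delta)^\gamma$, $0<\gamma<1$, as the Dirichlet-to-Neumann map of the equation $\dv(y^{1-2\gamma}\nabla U)=0$. In conformal geometry, Graham and Zworski \cite{GZ} obtained covariant operators $P_\gamma$ from the scattering matrix of a conformally compact Einstein manifold. The extension theorem of Chang and Gonz\'alez \cite{CG} joins the two for every $\gamma\in(0,\frac n2)\setminus\mathbb N$. It says that $P_\gamma=(-\Delta)^\gamma$ on hyperbolic space, and that, there and in general, $P_\gamma$ is an iterated normal derivative of the solution of a divergence equation. This note gives a simpler proof.

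The main difficulty is the equality $P_\gamma=(-\Delta)^\gamma$. In \cite{CG} it is deduced from the Caffarelli--Silvestre theorem by induction on the integer part of $\gamma$, through an equation of fourth order. The other proofs known to us first solve the extension problem, by the Fourier transform and Bessel's equation \cite{Y,GR}, by the heat semigroup \cite{ST,RS,BS}, or by the Poisson kernel \cite{CS,CM}. They then analyze the solution formula as $y\to0$. We use only the fact that the equation is a conservation law,
\[
\dv\,(y\nabla U-2\gamma U e_y)=0 .
\]
Integrated over a half ball, it expresses the truncated singular integral of the boundary datum \emph{exactly} in terms of averages of $U$ over a hemisphere and a disc. Taylor's formula for these averages gives the equality. No induction, Bessel function or solution kernel is involved, and the Caffarelli--Silvestre theorem is a consequence.

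In section 2 we recall the definition of $P_\gamma$ and factor the boundary operator. From scattering theory we take only the existence theorem that defines $P_\gamma$; in particular, we do not use its principal symbol.

In section 3 we prove the half ball identity and deduce theorem \ref{flat}, which contains Theorems 3.1--3.3 of \cite{CG}. The hemispherical average is a classical tool for Phragm\'en--Lindel\"of theorems; see Ahlfors \cite{A} and, for the present equation, Huber \cite{H}. For $\gamma=\frac12$ the identity is a form of Carleman's formula. We have not seen it used to prove the extension theorem. Finite parts appear in related computations in \cite{GZ,Lee}.

In section 4 we treat Einstein manifolds. One formula, valid for a class of defining functions, contains Theorems 4.3, 4.7 and 4.8 of \cite{CG}. A formula of this kind for $\gamma<1$ is due to Case and Chang \cite[Theorem 4.1]{CC}.

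Finally, section 5 recovers the supplement \cite[Theorem 5.1]{CG} on general manifolds with boundary. There the computation is essentially the original one.

\section{Background}

Throughout, $\gamma\in(0,\frac n2)\setminus\mathbb N$, and
\begin{gather*}
s=\tfrac n2+\gamma,\quad a=1-2\gamma,\quad m=\lfloor\gamma\rfloor,\quad \gamma_0=\gamma-m,\quad a_0=1-2\gamma_0,\\
d_\gamma=4^\gamma\frac{\Gamma(\gamma)}{\Gamma(-\gamma)},\qquad A_m=2^m\gamma(\gamma-1)\cdots(\gamma-m+1),\quad A_0=1 .
\end{gather*}

Let $(X^{n+1},g^+)$ be a conformally compact Einstein manifold, with smooth compactification $\bar X$ and boundary $M$. Fix a metric $\hat g$ in the conformal infinity, and let $y$ be its geodesic defining function. Near $M$ we have $g^+=y^{-2}(dy^2+g_y)$, where $g_0=\hat g$ and $g_y$ has no odd Taylor terms of order less than $n$. Put
\[
L=-\Delta_{g^+}-s(n-s),\qquad \theta=y\partial_y,\qquad \Psi=\partial_y\log\det g_y .
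\]
In these coordinates,
\begin{equation}\label{L}
-y^{s-n}L(y^{n-s}V)=\theta(\theta-2\gamma)V+\tfrac12 y\Psi\,(\theta+n-s)V+y^2\Delta_{g_y}V .
\end{equation}

As in \cite{CG}, we assume that $s(n-s)$ is not an $L^2$ eigenvalue of $-\Delta_{g^+}$. By \cite{MM,GZ}, for each $f\in C^\infty(M)$ the equation $Lu=0$ then has a solution, the \emph{scattering solution}, of the form
\begin{equation}\label{scat}
y^{s-n}u=F+y^{2\gamma}H,\qquad F,H\in C^\infty(\bar X),\quad F|_M=f .
\end{equation}
Comparing powers of $y$ in \eqref{L} shows that $F$ has no odd Taylor terms of order less than $2\gamma$. If $2\gamma$ is an odd integer, the term of order $2\gamma$ is counted in $H$. By definition,
\[
P_\gamma f=d_\gamma H|_M,\qquad Q_\gamma=P_\gamma1 .
\]

The boundary operator of the extension theorem is
\[
N_y=\frac1{2\gamma_0A_m}\,y^{a_0}\partial_y\,(y^{-1}\partial_y)^m .
\]
Call a function $R$, smooth for small $y>0$, \emph{negligible} if $\theta^kR=o(y^{2\gamma})$ as $y\to0$ for all $k\ge0$, locally uniformly on $M$. Call $w$ \emph{admissible} if
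\begin{equation}\label{adm}
w=w_0+w_1y^2+\dots+w_my^{2m}+\co{w}\,y^{2\gamma}+R,
\end{equation}
with $w_j,\co w\in C^\infty(M)$ and $R$ negligible. By Taylor's formula, the function \eqref{scat} is admissible and $\co{y^{s-n}u}=H|_M$.

\begin{lemma}\label{euler}
If $w$ is admissible, then $N_yw\to\co w$ as $y\to0$.
\end{lemma}

\begin{proof}
Since $y^{-1}\partial_y=y^{-2}\theta$ and $\theta\circ y^{-2j}=y^{-2j}(\theta-2j)$, we have
\[
N_y=y^{-2\gamma}\,\frac{\theta(\theta-2)\cdots(\theta-2m)}{2\gamma(2\gamma-2)\cdots(2\gamma-2m)} .
\]
This operator kills $1,y^2,\dots,y^{2m}$, sends $y^{2\gamma}$ to $1$, and sends $R$ to $o(1)$.
\end{proof}

\section{The extension problem in the half-space}

Let $g^+=y^{-2}(|dx|^2+dy^2)$ on $\R^{n+1}_+$. By \eqref{L}, the equation $L(y^{n-s}U)=0$ is the first line of the extension problem
\begin{equation}\label{ext}
\left\{\begin{aligned}
&y\Delta U+a\,\partial_yU=0&&\text{in }\R^{n+1}_+,\\
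&U(x,0)=f(x)&&\text{on }\R^n,\\
&U=o\big(|(x,y)|^{2\gamma}\big)&&\text{at infinity}.
\end{aligned}\right.
\end{equation}
Here $\Delta=\Delta_x+\partial_{yy}$, and solutions are continuous up to $y=0$. The growth condition excludes the null solution $y^{2\gamma}$. The function $P_\gamma f$ is defined when \eqref{ext} has a solution of the form $F+y^{2\gamma}H$, as in \eqref{scat}. This is so for all Schwartz functions, and for many others (remark \ref{domain}).

The fractional Laplacian is the Fourier multiplier $|\xi|^{2\gamma}$ or, equivalently, the Riesz singular integral \cite[Chapter I]{La}
\begin{equation}\label{riesz}
(-\Delta_x)^\gamma f(x)=\frac{4^\gamma\,\Gamma(s)}{\pi^{n/2}\,\Gamma(-\gamma)}\;\fp\!\int_{\R^n}\frac{f(x+z)}{|z|^{n+2\gamma}}\,dz .
\end{equation}
The finite part is the constant $c$ in the expansion $\sum_{j\le m}c_jr^{2j-2\gamma}+c+o(1)$ of the integral over $|z|>r$, as $r\to0$. At infinity, integrals are limits over large balls. For functions outside the Schwartz class, \eqref{riesz} is the definition. The classical equivalence of the two descriptions is checked in remark \ref{check}.

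Fix $x\in\R^n$, let $B$ be the unit ball of $\R^n$, and set
\[
J(r)=\int_BU\big(x+rz,\,r\sqrt{1-|z|^2}\big)\,dz,\qquad b(r)=\int_Bf(x+rz)\,dz .
\]

\begin{lemma}\label{half}
If $U=F+y^{2\gamma}H$ solves \eqref{ext}, then for every $r>0$
\begin{equation}\label{key}
\gamma\int_{|z|>r}\frac{f(x+z)}{|z|^{n+2\gamma}}\,dz=\frac{sJ(r)-\gamma\, b(r)}{r^{2\gamma}} .
\end{equation}
\end{lemma}

\begin{proof}
The field $y\nabla U-2\gamma Ue_y$ has divergence $y\Delta U+a\partial_yU=0$. It is continuous up to $y=0$, where it equals $-2\gamma fe_y$. Consider the half ball of radius $r$ about $(x,0)$. The outward flux through its flat face is $2\gamma r^nb$. On the hemisphere, $(y/r)\,dS$ projects to Lebesgue measure on the flat face, so the flux there is
\[
\int(r\partial_rU-2\gamma U)\,\frac yr\,dS=r^n(rJ'-2\gamma J).
\]
The two fluxes add up to zero, that is, $rJ'-2\gamma J=-2\gamma b$. Using $2s-2\gamma=n$, we obtain
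\[
\frac{d}{dr}\,\frac{sJ-\gamma b}{r^{2\gamma}}
=-\gamma\,\frac{nb+rb'}{r^{2\gamma+1}}
=-\gamma\,\frac{(r^nb)'}{r^{n+2\gamma}}
=-\gamma\int_{|z|=r}\frac{f(x+z)}{|z|^{n+2\gamma}}\,dS .
\]
Now integrate from $r$ to $\infty$. The term at infinity vanishes by the growth condition.
\end{proof}

\begin{thm}\label{flat}
Let $f$ be a smooth function on $\R^n$ for which $P_\gamma f$ is defined. Then \eqref{ext} has exactly one solution $U$, the function $y^{n-s}U$ is the scattering solution, and
\[
P_\gamma f=(-\Delta_x)^\gamma f=\frac{d_\gamma}{2\gamma_0A_m}\lim_{y\to0}y^{a_0}\partial_y(y^{-1}\partial_y)^mU .
\]
\end{thm}

\begin{proof}
Take a solution $U=F+y^{2\gamma}H$, and expand $F$ and $f$ to order $\lfloor2\gamma\rfloor$ at $(x,0)$. Only even powers of $y$ occur, so each monomial of odd degree is odd in $z$ and has integral zero over $B$. Hence, up to even polynomials in $r$ of degree at most $2m$,
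\[
b(r)=o(r^{2\gamma}),\qquad J(r)=r^{2\gamma}H(x,0)\int_B(1-|z|^2)^\gamma dz+o(r^{2\gamma}).
\]
The last integral is the beta integral $\pi^{n/2}\Gamma(\gamma+1)/\Gamma(s+1)$. The constant terms of \eqref{key} therefore give
\[
\fp\!\int_{\R^n}\frac{f(x+z)}{|z|^{n+2\gamma}}\,dz=\frac{\pi^{n/2}\,\Gamma(\gamma)}{\Gamma(s)}\,H(x,0).
\]
By \eqref{riesz}, this says that $(-\Delta_x)^\gamma f=d_\gamma H(\cdot,0)=P_\gamma f$. The formula with the limit is lemma \ref{euler}.

Uniqueness follows from the same flux. Let $D$ be the difference of two solutions and let $\varepsilon>0$. Choose a smooth convex $\varphi$ with $0\le\varphi(t)\le|t|$ that vanishes exactly for $t\le\varepsilon$. Then $V=\varphi(D)$ vanishes near $\{y=0\}$, and
\[
\dv\,(y\nabla V-2\gamma Ve_y)=y\,\varphi''(D)|\nabla D|^2\ge0 .
\]
So the average $J$ formed with $V$ satisfies $rJ'-2\gamma J\ge0$. Thus $r^{-2\gamma}J$ is nonnegative and nondecreasing, and it tends to $0$ at infinity. It follows that $V=0$, that is, $D\le\varepsilon$. The same holds for $-D$, so $D=0$.
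\end{proof}

\begin{remark}[The domain of $P_\gamma$]\label{domain}
Hyperbolic space has no $L^2$ eigenvalues, and $y/(|x|^2+(1+y)^2)$ is a smooth defining function on its ball model. If $f$ is a Schwartz function, then $(1+|x|^2)^{n-s}f$ is smooth on the sphere. So \eqref{scat}, applied on the ball, gives a bounded solution of \eqref{ext} of the required form.

One may go further and allow any smooth $f=O(|x|^\beta)$ with $0\le\beta<2\gamma$. Convolution with the kernel $K=c\,y^{2\gamma}(|x|^2+y^2)^{-s}$ of \cite{CS}, normalized to unit mass, solves \eqref{ext}. For a cutoff $\chi$, the function $K*(\chi f)$ has the required form, by the Schwartz case and uniqueness. Over the interior of $\{\chi=1\}$, the rest $K*((1-\chi)f)$ is $y^{2\gamma}$ times a smooth function. A partition of unity in $x$ gives $F$ and $H$.
\end{remark}

\begin{remark}[Proof of \eqref{riesz} for Schwartz functions]\label{check}
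Let $f_x(z)=\frac12(f(x+z)+f(x-z))$, and let $T$ be its Taylor polynomial of degree $2m$. The integral of $T|z|^{-n-2\gamma}$ over $|z|>r$ contains only the powers $r^{2j-2\gamma}$. So the finite part equals the absolutely convergent integral $\int(f_x-T)|z|^{-n-2\gamma}dz$. Rotating and scaling $z$ shows that this operation multiplies $e^{ix\cdot\xi}$ by $C|\xi|^{2\gamma}$, for a constant $C$. The integral of the absolute value scales in the same way, so by Fubini's theorem the finite part is $C(-\Delta_x)^\gamma f$. To find $C$, take $f=e^{-|x|^2}$ and $x=0$. Polar coordinates and $m+1$ integrations by parts give the finite part $\pi^{n/2}\Gamma(-\gamma)/\Gamma(\frac n2)$, while $(-\Delta_x)^\gamma f(0)=4^\gamma\Gamma(s)/\Gamma(\frac n2)$.
\end{remark}

\section{The extension problem on Einstein manifolds}

We return to the compact setting of section 2. Let $\rho\in C^\infty(X)$ be positive, with $\rho/y\to1$ at $M$. Put $\bar g=\rho^2g^+$ and
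\[
E(\rho)=\rho^{-s-1}L(\rho^{n-s}),
\]
which is the lower order term of \cite[Lemma 4.1]{CG}. The extension problem, for $U\in C^2(X)\cap C(\bar X)$, is
\begin{equation}\label{extX}
-\dv_{\bar g}(\rho^a\nabla_{\bar g}U)+E(\rho)U=0\ \text{ in }X,\qquad U|_M=f .
\end{equation}
We denote by $v$ the scattering solution with datum $1$. It is positive near $M$.

\begin{lemma}\label{equiv}
The only solution of \eqref{extX} is $U=\rho^{s-n}u$, where $u$ is the scattering solution with datum $f$.
\end{lemma}

\begin{proof}
For any $u$ and any $w>0$, the product rule gives
\begin{equation}\label{green}
\dv_{g^+}\big(w^2\nabla_{g^+}(u/w)\big)=u\,Lw-w\,Lu .
\end{equation}
Take $w=\rho^{n-s}$ and $U=u/w$. Since $w^2=\rho^{n-1+a}$, the left side is $\rho^{n+1}\dv_{\bar g}(\rho^a\nabla_{\bar g}U)$. So the equation in \eqref{extX} reads $\rho^{-s-1}Lu=0$, and the scattering solution provides a solution.

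If $U$ solves \eqref{extX} with $f=0$, then $Lu=0$ and $u=o(y^{n-s})$. Fix $\sigma\in(\frac n2,s)$. By \eqref{L},
\[
Ly^\sigma=\big[(\sigma-n+s)(s-\sigma)+O(y)\big]y^\sigma,
\]
so $Ly^\sigma>0$ and $v>0$ on a collar $0<y\le\delta$. For large $C$, the functions $W=(Cy^\sigma\pm u)/v$ are nonnegative at $y=\delta$. They tend to $0$ at $M$, and $\dv_{g^+}(v^2\nabla W)\le0$ by \eqref{green}. The maximum principle gives $|u|\le Cy^\sigma$. Hence $u\in L^2(X,g^+)$, and so $u=0$.
\end{proof}

Next we check that lemma \ref{euler} survives a change of defining function.

\begin{lemma}\label{change}
Let $w$ and $w'$ be admissible.
\begin{enumerate}
\item The product $ww'$ is admissible, and $\co{ww'}=w_0\co{w'}+w'_0\co w$. If $w_0=1$ and $\alpha\in\R$, then $w^\alpha$ is admissible and $\co{w^\alpha}=\alpha\co w$.
\item If $\rho/y$ is admissible, then $N_\rho w\to\co w$ at $M$. Here $\partial_\rho$ is taken in the coordinates $(x,\rho)$, $x\in M$.
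\end{enumerate}
\end{lemma}

\begin{proof}
A negligible function stays negligible when multiplied by a function whose $\theta$-derivatives of all orders $k\geq0$ are bounded. The powers $y^{2j}$ $(j>m)$, $y^{2\gamma+2j}$ $(j\ge1)$ and $y^{4\gamma}$ are negligible. This gives the rule for products. For powers, write $w^\alpha$ as its binomial polynomial in $w-1$ plus a remainder $(w-1)^{m+2}\phi(w)$, with $\phi$ smooth. The remainder is negligible.

By the first part, $\theta\rho/\rho$ is admissible with boundary value $1$. So $(x,\rho)$ are coordinates near $M$, and $\rho\partial_\rho=(\rho/\theta\rho)\,\theta$ preserves negligible functions. Modulo negligible functions, $\rho^{2\gamma}$ equals $y^{2\gamma}$, and for $1\le j\le m$ the power $\rho^{2j}$ equals $y^{2j}$ plus a combination of $y^{2j+2},\dots,y^{2m}$. Solving this triangular system, we can rewrite \eqref{adm} in powers of $\rho$ with the same coefficient $\co w$. Lemma \ref{euler} now applies in the variable $\rho$.
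\end{proof}

\begin{thm}\label{curved}
Suppose that $\rho/y$ is admissible, and let $U$ be the solution of \eqref{extX}. Then
\begin{equation}\label{main}
P_\gamma f=\frac{d_\gamma}{2\gamma_0A_m}\lim_{\rho\to0}\rho^{a_0}\partial_\rho(\rho^{-1}\partial_\rho)^mU+(n-s)\,d_\gamma\co{\rho/y}\,f .
\end{equation}
In particular:
\begin{enumerate}
\item For $\rho=y$ the last term vanishes, and $E(y)=-\frac{n-s}2\Psi y^{a-1}$ near $M$.
\item If $\rho=v^{1/(n-s)}$ near $M$, the last term is $Q_\gamma f$. If $v>0$ on $X$ and we take $\rho^*=v^{1/(n-s)}$ everywhere, the equation becomes $\dv_{\bar g}((\rho^*)^a\nabla_{\bar g} U)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By lemma \ref{equiv}, $U=(\rho/y)^{s-n}(F+y^{2\gamma}H)$. By lemma \ref{change},
\[
\lim_{\rho\to0}N_\rho U=\co U=H|_M-(n-s)\co{\rho/y}f,
\]
which is \eqref{main}. The value of $E(y)$ is \eqref{L} with $V=1$. In the second case, $\rho/y=(y^{s-n}v)^{1/(n-s)}$ is admissible and $(n-s)d_\gamma\co{\rho/y}=d_\gamma\co{y^{s-n}v}=Q_\gamma$. Finally, $E(\rho^*)=0$ because $Lv=0$.
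\end{proof}

\begin{remark}
The function $\rho^*$ was introduced in \cite{CG}. As pointed out in \cite{CC}, its global existence requires that the bottom of the spectrum satisfy $\lambda_1(-\Delta_{g^+})>s(n-s)$. This condition suffices. Indeed, the negative part of $v$ has compact support, so testing $Lv=0$ against it shows that it vanishes. Then $v>0$ by the strong maximum principle. Formula \eqref{main} needs no such condition.

Two constants above differ from those printed in the arXiv version of \cite{CG}. In Theorem 3.3 there, $A_m$ lacks the factor $\gamma$ that it has in the preceding proof. In Theorem 4.3 there, the coefficient of $E(y)$ should contain $n-1+a=2(n-s)$ in place of $n-1-a$; compare \cite{G}.
\end{remark}

\section{General manifolds with boundary}

Let $n\ge2$ and $\gamma\in(0,1)$. Let $(\bar X,\bar g)$ be a compact manifold with boundary, and write $\bar g=dr^2+\bar g_r$ near $M$. The mean curvature of $M$ is $\Psi_0=\frac1{2n}\partial_r\log\det\bar g_r|_{r=0}$. Let $g^+=\rho^{-2}\bar g$ be the complete conformal metric of scalar curvature $-n(n+1)$, and let $y$ be its geodesic defining function for $\hat g=\bar g_0$.

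We keep the spectral assumption of section 2. As in \cite[Section 5]{CG}, the operator $P_\gamma$ is defined by the solution \eqref{scat} with $F=f+O(y^2)$. The boundary regularity is now finite (see \cite{CMY}); we use only that $F$ and $\rho/y$ are $C^2$ and that $H$ is $C^1$.

\begin{thm}
Problem \eqref{extX} has a unique solution $U$, and as $r\to0$
\[
\frac{d_\gamma}{2\gamma}\,r^a\partial_rU=P_\gamma f-\frac{(n-s)d_\gamma}{2\gamma}\,\Psi_0f\,r^{1-2\gamma}+o(1).
\]
Thus the left side tends to $P_\gamma f$ if $\gamma<\frac12$ or $\Psi_0\equiv0$. If $\gamma>\frac12$, it converges for all $f$ only when $\Psi_0\equiv0$. If $\gamma=\frac12$, then $P_{1/2}f=-\lim\partial_rU-\frac{n-1}2\Psi_0f$.
\end{thm}

\begin{proof}
The proof of lemma \ref{equiv} did not use the Einstein equation, so $U=(\rho/y)^{s-n}(F+y^{2\gamma}H)$. The scalar curvature of $y^2g^+$ equals $-n\Psi/y$ and is bounded, so $M$ is minimal in this metric. Since $\bar g=(\rho/y)^2\,y^2g^+$, the conformal rule for mean curvature gives $\partial_r(\rho/y)=\Psi_0$ on $M$. Therefore
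\[
\partial_rU=2\gamma H|_M\,r^{2\gamma-1}-(n-s)\Psi_0f+O(r+r^{2\gamma}).
\]
Multiply by $d_\gamma r^a/2\gamma$. For $\gamma=\frac12$, use $d_{1/2}=-1$.
\end{proof}

\begin{remark}
The weight in \eqref{extX} is the conformal factor $\rho$, as in the proof of \cite[Theorem 5.1]{CG}. Our signs for $\gamma=\frac12$ are opposite to those printed there. They can be checked on the unit ball with $f=1$, where $\Psi_0=-1$, $U=1$ and $P_{1/2}1=\frac{n-1}2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} L. Ahlfors. On Phragm\'en--Lindel\"of's principle. \emph{Trans. Amer. Math. Soc.} 41 (1937), 1--8.

\bibitem{BS} A. Biswas and P. R. Stinga. Sharp extension problem characterizations for higher fractional power operators in Banach spaces. arXiv:2309.12512.

\bibitem{CS} L. Caffarelli and L. Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

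\bibitem{CC} J. S. Case and S.-Y. A. Chang. On fractional GJMS operators. \emph{Comm. Pure Appl. Math.} 69 (2016), 1017--1061.

\bibitem{CG} S.-Y. A. Chang and M. d. M. Gonz\'alez. Fractional Laplacian in conformal geometry. \emph{Adv. Math.} 226 (2011), 1410--1432. Our numbering follows arXiv:1003.0398.

\bibitem{CMY} S.-Y. A. Chang, S. E. McKeown and P. Yang. Scattering on singular Yamabe spaces. \emph{Rev. Mat. Iberoam.} 38 (2022), 2153--2184.

\bibitem{CM} G. Cora and R. Musina. The $s$-polyharmonic extension problem and higher-order fractional Laplacians. arXiv:2106.11669.

\bibitem{GR} M.-\'A. Garc\'ia-Ferrero and A. R\"uland. Strong unique continuation for the higher order fractional Laplacian. arXiv:1902.09851.

\bibitem{G} M. d. M. Gonz\'alez. Recent progress on the fractional Laplacian in conformal geometry. arXiv:1609.08988.

\bibitem{GZ} C. R. Graham and M. Zworski. Scattering matrix in conformal geometry. \emph{Invent. Math.} 152 (2003), 89--118.

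\bibitem{H} A. Huber. On the uniqueness of generalized axially symmetric potentials. \emph{Ann. of Math.} 60 (1954), 351--358.

\bibitem{La} N. S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{Lee} D. Lee. An extension problem for higher order operators and operators of logarithmic type via renormalization. arXiv:2502.10747.

\bibitem{MM} R. Mazzeo and R. Melrose. Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature. \emph{J. Funct. Anal.} 75 (1987), 260--310.

\bibitem{RS} L. Roncal and P. R. Stinga. Fractional Laplacian on the torus. \emph{Commun. Contemp. Math.} 18 (2016), 1550033.

\bibitem{ST} P. R. Stinga and J. L. Torrea. Extension problem and Harnack's inequality for some fractional operators. \emph{Comm. Partial Differential Equations} 35 (2010), 2092--2122.

\bibitem{Y} R. Yang. On higher order extensions for the fractional Laplacian. arXiv:1302.4413.

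\end{thebibliography}

\end{document}
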